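\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\def\demo{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\def\ff{{\bf f}}
\def\fp{{\cal P}}
\def\fz{{\cal Z}}
\def\fq{{\cal Q}}
\def\fg{{\cal G}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\chr{{\rm char}\,}

\begin{document}

\begin{center}
{\bf\LARGE Polar syzygies of monomials\\[5pt] in arbitrary degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set $\ff$ of polynomials is {\it polarizable\/} if the module $\fz$ of syzygies of its differentials equals the submodule $\fp$ obtained by differentiating its polynomial relations. Bermejo, Gimenez and Simis characterized the polarizable sets of monomials of degree $2$, in characteristic zero, by forbidden bow ties. We characterize polarizability for all sets of monomials, over any field, in terms of the connected components of certain exchange graphs. In degree $2$ we also compute the multigraded Hilbert function of $\fz/\fp$. We prove that deciding polarizability is coNP-complete in degree $2$ (in characteristic other than $2$) and $\Pi_2^p$-complete in each degree $d\geq3$. Hence no efficiently recognizable list of forbidden configurations exists for $d\geq 3$ unless ${\rm NP}={\rm coNP}$. Polarizability implies normality for connected sets of degree $2$, but we show that in each degree $d\geq3$ every affine toric singularity occurs in a polarizable algebra. We also determine the polarizable polymatroidal sets and answer a question on linearly presented toric ideals.
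\end{abstract}

\section{Introduction}

Let $k$ be a field and let $\ff=\{f_1,\ldots,f_m\}\subset R=k[x_1,\ldots,x_n]$. Differentiating an identity $F(f_1,\ldots,f_m)=0$ produces an $R$-linear relation among $df_1,\ldots,df_m$. Relations of this kind already occur in the work of Gordan and Noether \cite{GN} on forms with vanishing Hessian. They generate the module $\fp$ of {\it polar syzygies}, which lies inside the module $\fz$ of all syzygies of the $df_j$. The set $\ff$ is {\it polarizable\/} when $\fp=\fz$.

\smallskip

Simis \cite{jac} proved that the edges of a bipartite graph form a polarizable set. Bermejo, Gimenez and Simis \cite[Theorem 4.14]{BGS} then settled the case of monomials of degree $2$ in characteristic zero. Such a set is polarizable if and only if its graph has no induced bow tie, apart from two degenerate kinds involving loops. They deduced that polarizability implies normality and that polymatroidal sets of degree $2$ are polarizable. They also observed that polarizability often fails in higher degree, for reasons that were not understood. Their sequel \cite{BGS2} studies general forms, mainly quadrics, and gives a test by means of the Jacobian ideal. We know of no earlier combinatorial characterization for monomials of degree greater than $2$.

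\smallskip

In this paper we remove the hypotheses on the degree and on the characteristic. The monomials need not be squarefree, nor even of the same degree. The key observation is that, in a fixed multidegree, the projection of $\fp$ onto the monomials of top degree in one variable is spanned by the columns of the incidence matrix of a graph. We call it the {\it exchange graph}. Its components give the Hilbert function of $\fz/(\fp+x\fz)$ in every multidegree involving the variable $x$, and from this we obtain a necessary and sufficient condition for polarizability (Theorem~\ref{main}). One consequence is that polarizability over a field forces the corresponding statement over $\ZZ$.

\smallskip

In degree $2$ we compute the whole Hilbert function of $\fz/\fp$ from the block structure of the graph (Theorem~\ref{quadrics}). The bow tie theorem is the description of when this function vanishes. Our proof of it does not use the classification of closed walks in \cite{BGS}.

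\smallskip

One would like a list of forbidden configurations in every degree. We show that such a list cannot be expected. Theorem~\ref{main} has the form ``for every multidegree there exist certain relations'', and we prove that for $d\geq3$ both quantifiers are needed: polarizability is $\Pi_2^p$-complete, already for squarefree monomials (Theorem~\ref{complexity}). A list of obstructions whose members can be certified in polynomial time therefore exists if and only if ${\rm NP}={\rm coNP}$.

\smallskip

The consequences drawn in \cite{BGS} also stop at degree $2$. For $d\geq3$ polarizable sets are sparse, and a polymatroidal set is polarizable only when it is algebraically independent. Nevertheless, every affine semigroup ring is, up to Laurent variables, a localization of an algebra generated by a polarizable set of squarefree monomials of degree $d$ (Theorem~\ref{universal}). We end by answering the closing question of \cite{BGS} for monomials of degree $2$.

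\smallskip

Several of our tools have precedents. Multigraded pieces of cotangent modules of semigroup rings were described through bounded subsets of the semigroup by Altmann and Sletsj{\o}e \cite{AS}, and Lemma~\ref{graded} is an elementary statement of that kind. Blocks are used to study toric ideals of graphs in \cite{RTT}. Petrovi\'c, Thoma and Vladoiu \cite{PTV} encode arbitrary toric ideals by hypergraphs, and our connectors are akin to their bouquets; the new requirement here is control of all induced subhypergraphs. The hardness proof in degree $2$ adapts the two-track construction of Bienstock \cite{Bi}. We make no claim about forms that are not monomials.

\section{Statement of the problem}

Throughout, $f_j=x^{a_j}$ $(1\leq j\leq m)$ are distinct nonconstant monomials, and $k$ is arbitrary unless stated otherwise. Write $A=k[\ff]\simeq S/P$, where $S=k[T_1,\ldots,T_m]$ and $T_j\mapsto f_j$. Set
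$$\fz=\ker\Big(\bigoplus_j R\,dT_j\longrightarrow\bigoplus_iR\,dx_i\Big),\qquad dT_j\mapsto df_j .$$
Let $\fp\subset\fz$ be generated by the vectors $\sum_j(\partial F/\partial T_j)(\ff)\,dT_j$, where $F$ runs through $P$ or, equivalently, through generators of $P$. Put $\fq=\fz/\fp$. These modules are $\NN^n$-graded, with $\deg dT_j=a_j$. We index graded pieces by monomials.

\begin{Definition}\rm
A {\it relation\/} is a pair $u,v\in\NN^m$ with $\ff^u=\ff^v$. Its {\it weight\/} is the monomial $\ff^u$, and its {\it vector\/} is $u-v$. For a monomial $w$, the {\it restriction\/} $\ff_w$ is the set of members of $\ff$ dividing $w$. We write
\begin{itemize}
\item $r(w)$ for the rank over $k$ of $\{a_j: f_j\in\ff_w\}$;
\item $L_w$ for the space of $c\in k^m$ supported on $\ff_w$ with $\sum_j c_ja_j=0$ in $k^n$;
\item $N_w\subset L_w$ for the span of the vectors of the relations of weight dividing $w$.
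\end{itemize}
\end{Definition}

In characteristic zero, $r(w)=\dim k[\ff_w]$.

\begin{Lemma}\label{graded}
There are identifications $\fz_w=L_w$ and $\fp_w=N_w$, under which multiplication by a variable $x$ is the inclusion $L_w\subset L_{xw}$.
\end{Lemma}

\demo The elements $(w/f_j)\,dT_j$ with $f_j\in\ff_w$ form a basis of the piece of degree $w$ of $\bigoplus R\,dT_j$. The image of $\sum c_j(w/f_j)\,dT_j$ is $w\sum_i(\sum_jc_ja_{ji})\,dx_i/x_i$, so $\fz_w=L_w$. The ideal $P$ is generated by the binomials $T^u-T^v$ of the relations. Such a binomial gives the polar syzygy $\sum(u_j-v_j)(\ff^u/f_j)\,dT_j$, of degree $\ff^u$. Hence $\fp_w=N_w$. The last assertion is clear. \qed

Thus $\ff$ is polarizable if and only if $L_w=N_w$ for all $w$. Replacing $w$ by the least common multiple of $\ff_w$ preserves $L_w$ and can only shrink $N_w$, so it suffices to test such least common multiples. Restrictions of a polarizable set are polarizable, because the spaces attached to $\ff_w$ in degree $w'$ satisfy $L_{w'}(\ff_w)=L_{\gcd(w,w')}$ and $N_{w'}(\ff_w)\supset N_{\gcd(w,w')}$.

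\section{Related combinatorial structures}

This section introduces the three structures used later. For blocks, ear decompositions and Menger's theorem we refer to \cite{Di}.

\subsection{Exchange graphs}

Let $x$ be a variable dividing $w$, and put $E(w,x)=\ff_w\setminus\ff_{w/x}$. Each member of this set has the same positive degree in $x$ as $w$ has. Consequently, a product of members of $\ff$ that divides $w$ has at most one factor in $E(w,x)$, counted with multiplicity.

\begin{Definition}\rm
The {\it exchange graph\/} $\Gamma(w,x)$ has as nodes the members of $E(w,x)$ and a root $*$. For each relation $\ff^u=\ff^v$ of weight dividing $w$, we join the factor of $\ff^u$ in $E(w,x)$ to the factor of $\ff^v$ in $E(w,x)$, using $*$ for a side with no such factor.

A component not containing $*$ is {\it free}, and $\gamma(w,x)$ is the number of free components. A vector is {\it balanced\/} on $\Gamma(w,x)$ if its coordinates sum to zero on each free component.
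\end{Definition}

The exchange graph does not depend on $k$. Let $\pi$ denote the projection onto the coordinates in $E(w,x)$.

\begin{Lemma}\label{graphic}
The projections under $\pi$ of the vectors of the relations of weight dividing $w$ generate the group of balanced vectors in $\ZZ^{E(w,x)}$. Likewise, $\pi(N_w)$ is the space of balanced vectors in $k^{E(w,x)}$, and it has dimension $|E(w,x)|-\gamma(w,x)$.
\end{Lemma}

\demo Put $e_*=0$. Up to sign, the nonzero projections are the vectors $e_f-e_g$ with $f$ and $g$ adjacent. Summing along paths gives $e_f-e_g$ whenever $f$ and $g$ lie in the same component. These vectors generate exactly the balanced vectors, over $\ZZ$ and over $k$. \qed

A {\it circuit\/} is a nonzero $c\in k^m$ with $\sum c_ja_j=0$ whose support is minimal. We write $w_c$ for the least common multiple of the monomials in its support. Each $L_w$ is spanned by the circuits it contains.

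\subsection{Cells of a graph}

Suppose here that $\ff$ consists of monomials of degree $2$, viewed as the edges and loops of a graph $\fg$. Let $\fg_w$ be the graph with edges $\ff_w$ on the variables dividing $w$. The graphs $\fg_w$ are the {\it induced\/} subgraphs in the sense of \cite{BGS}, where one may delete loops as well as vertices. A vertex $x$ of $\fg_w$ is {\it heavy\/} if $x^2\mid w$, and {\it light\/} otherwise. Loops of $\fg_w$ occur only at heavy vertices.

A {\it block\/} is a loop, a bridge, or a maximal $2$-connected loopless subgraph. The incidence graph between blocks and vertices is a forest. A graph is {\it odd\/} if it is not bipartite; a loop counts as an odd cycle. We put $\epsilon(K)=1$ if $K$ is odd, and $\epsilon(K)=0$ otherwise. We write $\beta(K)$ for the cycle rank, which is additive over blocks. It is standard that the exponent vectors of a connected graph $K$ with $\nu$ vertices have rank
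\begin{equation}\label{rank}
\nu-1+\epsilon(K)\quad\mbox{if }\chr k\neq2,\qquad\qquad \nu-1\quad\mbox{if }\chr k=2 .
\end{equation}

\begin{Definition}\rm
Consider the equivalence relation on the blocks of $\fg_w$ generated by sharing a heavy vertex. A {\it cell\/} of $\fg_w$ is the union of the blocks in one class.
\end{Definition}

If $w$ is squarefree, the cells are the blocks.

\begin{Proposition}\label{cells}
Over any field, $\dim N_w$ equals $\beta(\fg_w)$ minus the number of odd cells of $\fg_w$.
\end{Proposition}

\demo {\it Upper bound.} Let $c\in\ZZ^m$ be the vector of a relation of weight dividing $w$. Let $x$ be a light vertex of a block $B$, and let $t$ be the sum of the coordinates of $c$ on the edges of $B$ at $x$. Since $x^2\nmid w$, we have $t\in\{0,\pm1\}$. Let $H$ be the {\it branch\/} at $x$ containing $B$, that is, the component of $\fg_w-x$ meeting $B$ together with its edges to $x$. Then $\prod_{f_j\in H}f_j^{c_j}=x^t$. The left side has even degree, so $t=0$.

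All edges at a heavy vertex lie in one cell. It follows that the restriction of $c$ to each cell $K$ is an integer dependence among the exponent vectors of $K$. By (\ref{rank}), these dependences form a lattice of rank $\beta(K)-\epsilon(K)$. Summing over the cells gives the upper bound.

{\it Lower bound.} An even closed walk gives a relation by taking alternate edges. Its weight is the product of the vertices visited, with multiplicity.

In an odd $2$-connected graph, any two distinct vertices are joined by paths of both parities. To see this, link them to an odd cycle by two disjoint paths and use either arc. In particular, every vertex of such a graph lies on an odd cycle.

Build each $2$-connected block $B$ by adding ears to a cycle, chosen odd if $B$ is odd. Each ear lies on an even cycle of the graph built up to that point. Together with the initial cycle when $B$ is bipartite, this gives $\beta(B)-\epsilon(B)$ even cycles. Their vectors are independent over $k$, since each uses an edge not used before. For loops and bridges, $\beta(B)-\epsilon(B)=0$. All the vectors obtained are killed by the functionals $\sigma_B(c)=\sum_{f_j\in B}c_j$.

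Now let $K$ be a cell with $s\geq1$ odd blocks. Two of them are {\it neighbours\/} if the path
$$B_0,\,y_1,\,B_1,\,\ldots,\,y_t,\,B_t$$
between them in the incidence forest has $B_1,\ldots,B_{t-1}$ bipartite. The vertices $y_i$ are heavy, and the neighbour graph on the $s$ odd blocks is connected. For a pair of neighbours, choose odd cycles $C\subset B_0$ through $y_1$ and $C'\subset B_t$ through $y_t$. For $0<i<t$, choose internally disjoint paths $U_i,U_i'\subset B_i$ between $y_i$ and $y_{i+1}$, taking the same edge twice if $B_i$ is a bridge. The closed walk
$$C\,U_1\cdots U_{t-1}\,C'\,U'_{t-1}\cdots U'_1$$
is even. It visits each $y_i$ twice and every other vertex at most once, so its weight divides $w$. On its vector, $\sigma_{B_0}$ and $\sigma_{B_t}$ take values $\pm1$, and $\sigma_B$ vanishes for all other odd blocks $B$.

A spanning tree of the neighbour graph therefore gives $s-1$ further vectors. Removing leaves one at a time shows that they are independent modulo the even cycles. Altogether we have
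$$\sum_B\big(\beta(B)-\epsilon(B)\big)+\sum_{K\ {\rm odd}}(s_K-1)$$
independent vectors in $N_w$, which is the required number. \qed

\subsection{Connectors}

Fix $d\geq3$. We identify squarefree monomials with sets of variables, and call the variables {\it vertices\/} and the members of $\ff$ {\it edges}. For a set $W$ of vertices, $L_W$ consists of the functions on the edges inside $W$ that sum to zero at every vertex. A relation of weight dividing $W$ is a pair of matchings inside $W$ with the same union.

\begin{Lemma}\label{connector}
Let $X,Y$ be disjoint finite sets, not both empty, with cardinalities divisible by $d$. Let $I$ be a set of $(d-1)(|X|+|Y|)$ new vertices. One can construct, in polynomial time, partitions $M^+$ of $X\cup I$ and $M^-$ of $Y\cup I$ into $d$-sets such that:
\begin{enumerate}
\item[{\rm (1)}] every member meets $I$, and $M^+\cap M^-=\emptyset${\rm ;}
\item[{\rm (2)}] if $c$ is a function from $M^+\cup M^-$ to an abelian group, and its values on the two members through each vertex of $I$ add up to the same $\lambda$, then $c$ is a constant $t$ on $M^+$ and equals $\lambda-t$ on $M^-$.
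\end{enumerate}
\end{Lemma}

\demo To form $M^+$, attach $d-1$ vertices of $I$ to each element of $X$ and divide the remaining $(d-1)|Y|$ vertices into $d$-sets. Form $M^-$ similarly. Consider the bipartite multigraph on $M^+\sqcup M^-$ in which each $i\in I$ joins the two members containing it. Its degrees are at least $d-1\geq2$, so every component contains a cycle, possibly of length two.

If there are two components, choose $i$ on a cycle of one and $i'$ on a cycle of the other, and interchange $i$ and $i'$ in $M^-$. This merges the two components and preserves all degrees. Repeating, we make the multigraph connected, which gives (2). A common member of $M^+$ and $M^-$ would lie in $I$, and its two copies would form a component. This is impossible because some member meets $X\cup Y$. \qed

We call $(I,M^+,M^-)$ a {\it connector\/} for $(X,Y)$. Different connectors will always have disjoint sets $I$. The existence of the cycles above is the point at which degree $3$ differs from degree $2$.

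\section{Combinatorics and polar syzygies}

\subsection{The general characterization}

\begin{Theorem}\label{main}
Let $\ff$ be any finite set of nonconstant monomials and let $k$ be any field. For every monomial $w$ and every variable $x$ dividing $w$,
\begin{equation}\label{defect}
\dim_k(\fq/x\fq)_w=\gamma(w,x)-\big(r(w)-r(w/x)\big).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[{\rm (1)}] $\ff$ is polarizable{\rm ;}
\item[{\rm (2)}] for all $w$ and $x\mid w$, the graph $\Gamma(w,x)$ has exactly $r(w)-r(w/x)$ free components{\rm ;}
\item[{\rm (3)}] every circuit $c$ is balanced on $\Gamma(w_c,x)$ for every variable $x\mid w_c${\rm ;}
\item[{\rm (4)}] every circuit $c$ is balanced on $\Gamma(w_c,x)$ for some variable $x\mid w_c$.
\end{enumerate}
\end{Theorem}

\demo The kernel of $\pi$ on $L_w$ is $L_{w/x}$. Hence Lemma~\ref{graded} gives
$$(\fq/x\fq)_w=L_w/(N_w+L_{w/x})\simeq\pi(L_w)/\pi(N_w).$$
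Since $\dim L_w=|\ff_w|-r(w)$, we have $\dim\pi(L_w)=|E(w,x)|-r(w)+r(w/x)$. Formula (\ref{defect}) now follows from Lemma~\ref{graphic}.

The formula gives (1) $\Rightarrow$ (2). Condition (2) says that $\pi(L_w)=\pi(N_w)$ for all $w$ and $x$, so it implies (3). Clearly (3) implies (4).

Assume (4), and suppose that $w$ is minimal under divisibility with $L_w\neq N_w$. Choose a circuit $c\in L_w\setminus N_w$. Then $w_c\mid w$ and $c\in L_{w_c}\setminus N_{w_c}$, so $w_c=w$. For some $x\mid w$ the vector $c$ is balanced on $\Gamma(w,x)$. By Lemma~\ref{graphic}, $\pi(c)\in\pi(N_w)$. Therefore
$$c\in N_w+L_{w/x}=N_w+N_{w/x}=N_w,$$
a contradiction. \qed

\begin{Example}\rm
Let $\ff$ consist of the six cubics $h_i=x_0x_ix_{i+1}$, where $1\leq i\leq 6$ and $x_7=x_1$. In characteristic zero there is one circuit up to scalars, with alternating signs, and $w_c=x_0x_1\cdots x_6$. No nontrivial relation has weight dividing $w_c$. Every $h_i$ is therefore a free component of $\Gamma(w_c,x_0)$, and $\ff$ is not polarizable.

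Now add $g_1=x_1x_2x_3$, $g_3=x_3x_4x_5$ and $g_5=x_5x_6x_1$. The relations
$$h_1g_3=h_4g_1,\qquad h_3g_5=h_6g_3,\qquad h_5g_1=h_2g_5$$
join each $h_i$ to the opposite one. The same circuit is now balanced.
\end{Example}

Since the exchange graphs do not depend on the field, we can compare characteristics.

\begin{Corollary}\label{characteristic}
A set $\ff$ of monomials is polarizable over $k$ if and only if it is polarizable over $\QQ$ and the exponent vectors of each $\ff_w$ have the same rank over $k$ and over $\QQ$. In that case, for every $w$, the lattice of integer dependences among these vectors is generated by the vectors of relations of weight dividing $w$.
\end{Corollary}

\demo Sufficiency follows from Theorem~\ref{main}(2). Conversely, let $\ff$ be polarizable over $k$. Choose a chain $1=w_0,w_1,\ldots,w_l=w$ whose successive quotients are variables. Summing (\ref{defect}) over $k$, and using that it is nonnegative over $\QQ$, gives
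$$r_k(w)=\sum_i\gamma(w_i,w_i/w_{i-1})\geq r_\QQ(w)\geq r_k(w).$$
So the ranks agree for all $w$, and condition (2) holds over $\QQ$.

An integer dependence supported on $\ff_w$ is then balanced on $\Gamma(w,x)$. By Lemma~\ref{graphic}, we can subtract an integer combination of vectors of relations of weight dividing $w$ and obtain a dependence supported on $\ff_{w/x}$. Induction on $\deg w$ finishes the proof. \qed

\subsection{The Hilbert function in degree two}

\begin{Theorem}\label{quadrics}
Let $\ff$ consist of monomials of degree $2$. If $\chr k\neq2$, then
$$\dim_k(\fz/\fp)_w=\#\{\mbox{odd cells of }\fg_w\}-\#\{\mbox{odd components of }\fg_w\}.$$
If $\chr k=2$, this dimension is the number of odd cells of $\fg_w$.
\end{Theorem}

\demo By (\ref{rank}), $\dim L_w$ is $\beta(\fg_w)$ minus the number of odd components if $\chr k\neq2$, and it is $\beta(\fg_w)$ if $\chr k=2$. Subtract the value of $\dim N_w$ given by Proposition~\ref{cells}. \qed

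A {\it bow tie\/} consists of two odd cycles joined by a path, possibly of length zero, with no other intersections. We call it {\it obstructing\/} if some vertex of its path is not the base of one of its loops. The bow ties that are not obstructing are two loops joined by an edge, and an odd cycle with a loop attached. These are the two exceptions in \cite[Theorem 4.14]{BGS}, which is the characteristic zero case of the next statement.

\begin{Corollary}\label{bowtie}
Let $\ff$ consist of monomials of degree $2$. If $\chr k\neq2$, then $\ff$ is polarizable if and only if $\fg$ has no induced obstructing bow tie. If $\chr k=2$, then $\ff$ is polarizable if and only if $\fg$ is bipartite.
\end{Corollary}

\demo The case $\chr k=2$ is immediate, so assume $\chr k\neq2$. Given an induced obstructing bow tie, let $w$ be the least common multiple of its edges. Then $\fg_w$ is the bow tie and its path has a light vertex. It has two odd cells, so $\fq_w\neq0$.

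Conversely, suppose that a component of some $\fg_w$ has two odd cells. Then some light vertex $x$ has two odd branches. In each branch, choose a chordless odd cycle or loop $C$ as close to $x$ as possible, and a shortest path from $x$ to $C$. Among the vertices of this path outside $C$, only the last one, say $y$, can have a neighbour on $C$. If $y$ had two or more, they would cut $C$ into arcs, one of them of odd length. That arc and $y$ would form a chordless odd cycle closer to $x$, which is impossible. The two cycles and the two paths therefore form an induced bow tie. It is obstructing because $x$ is light. \qed

\subsection{Optimality of the characterization}

Recall that $\Pi_2^p$ is the class of properties of the form ``for every $y$ there exists $z$ such that $\Phi$'', where $y$ and $z$ have polynomial length and $\Phi$ can be tested in polynomial time. Deciding the truth of $\forall y\,\exists z\,\Phi(y,z)$, with $\Phi$ a Boolean formula in $3$-conjunctive normal form, is $\Pi_2^p$-complete \cite{St,Wr}. Without universal variables this is the NP-complete problem 3SAT.

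We use the following reformulation. We may assume that there is at least one clause and that no clause contains complementary literals. Each universal variable gives a {\it group\/} of two {\it options}, labelled by its two literals. Each clause gives a group with one option for each of its literals. A {\it conflict\/} is a pair of options from different groups with complementary labels. The sentence is true if and only if every choice of one option from each universal group extends to a conflict-free choice of one option from every group.

\begin{Theorem}\label{complexity}
Fix $k$ and $d$. Deciding whether a set of monomials of degree $d$ is polarizable is
\begin{enumerate}
\item[{\rm (i)}] $\Pi_2^p$-complete if $d\geq3${\rm ;}
\item[{\rm (ii)}] {\rm coNP}-complete if $d=2$ and $\chr k\neq2$.
\end{enumerate}
Both statements remain true for squarefree monomials.
\end{Theorem}

\demo (i) Polarizability says that for every $w$ dividing $(x_1\cdots x_n)^d$ there exist at most $m$ relations of weight dividing $w$ whose vectors span $L_w$. Such relations have polynomial size, and spanning is tested by linear algebra over the prime field. So the problem is in $\Pi_2^p$.

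{\it The construction.} Given a sentence, take pairwise disjoint $d$-sets $D_g$ and $D_\kappa$, one for each group $g$ and one for each conflict $\kappa$. For an option $o$ in the group $g$, put
$$X_o=D_g\cup\bigcup_{\kappa\ni o}D_\kappa,$$
and take a connector $(I_o,M_o^+,M_o^-)$ for $(X_o,\emptyset)$. Let $V$ be the union of all the $D_g$, all the $D_\kappa$, and those $I_o$ for which $o$ belongs to a clause. Its cardinality is divisible by $d$. Take a connector $(I_*,M_*^+,M_*^-)$ for $(V,\emptyset)$. Let $\ff$ consist of the sets $D_\kappa$ and the members of all these connectors. We claim that $\ff$ is polarizable if and only if the sentence is true.

{\it The linear dependences.} Let $c$ be a function on the edges, with values in $k$ or in $\ZZ$, that sums to zero at every vertex. Apply Lemma~\ref{connector}(2), first to $I_*$ and then to each $I_o$. Together with the equations at the vertices of $D_\kappa$, this gives scalars $\lambda$ and $t_o$ such that $c$ takes the following values:
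$$\begin{array}{ll}
-\lambda\mbox{ on }M_*^+,\quad\lambda\mbox{ on }M_*^-;&\\[2pt]
t_o\mbox{ on }M_o^+,\quad-t_o\mbox{ on }M_o^-&\mbox{if $o$ is universal};\\[2pt]
t_o\mbox{ on }M_o^+,\quad\lambda-t_o\mbox{ on }M_o^-&\mbox{if $o$ belongs to a clause};\\[2pt]
\lambda-t_o-t_{o'}\mbox{ on }D_\kappa&\mbox{if }\kappa=\{o,o'\}.
\end{array}$$
The equations at the vertices of $D_g$ read $\sum_{o\in g}t_o=\lambda$. Conversely, any $(\lambda,t)$ satisfying these last equations defines a dependence. If $c\in L_W$ and $t_o\neq0$, then $W\supset X_o\cup I_o$. If $c\in L_W$ and $\lambda\neq0$, then $W\supset V\cup I_*$.

{\it Dependences with $\lambda=0$.} Let $o\neq o'$ lie in the same group. No conflict contains both, so
$$M_o^+\cup M_{o'}^-\cup\{D_\kappa:\kappa\ni o'\}\qquad\mbox{and}\qquad M_{o'}^+\cup M_o^-\cup\{D_\kappa:\kappa\ni o\}$$
are both partitions of $X_o\cup X_{o'}\cup I_o\cup I_{o'}$. Their difference has $\lambda=0$, $t_o=1$, $t_{o'}=-1$, and all other parameters zero. Hence every $c\in L_W$ with $\lambda=0$ belongs to $N_W$.

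{\it Dependences with $\lambda\neq0$.} For a choice $\tau$ of one option from every group, let $\rho_\tau$ be the dependence with $\lambda=1$ and with $t$ the indicator function of $\tau$. Let $W_\tau$ be the union of $V$, $I_*$, and the $I_o$ for the universal options $o\in\tau$. Then $\rho_\tau\in L_{W_\tau}$. If $\tau$ is conflict-free, the negative part of $\rho_\tau$ consists of $M_*^+$ and the $M_o^-$ for the universal $o\in\tau$, which together partition $W_\tau$. In that case $\rho_\tau\in N_{W_\tau}$.

Suppose that the sentence is true, and let $c\in L_W$ have $\lambda\neq0$. Each universal group has an option with $t_o\neq0$. Extend these options to a conflict-free choice $\tau$. Then $W_\tau\subset W$, so $\rho_\tau\in N_W$. Also $c-\lambda\rho_\tau\in N_W$ by the previous step. Thus $\ff$ is polarizable.

Suppose conversely that $\ff$ is polarizable. Take any choice of universal options and extend it to a choice $\tau$, ignoring conflicts. Since $\rho_\tau\in N_{W_\tau}$, some difference $c$ of two matchings inside $W_\tau$ with the same union has $\lambda\neq0$. Regard $c$ as an integer vector. After a change of sign, $\lambda=1$, so the negative matching contains $M_*^+$. As $M_*^+$ covers $V$, no other edge meeting $V$ has a negative coefficient. Therefore $t_o\geq0$ for all $o$, and $t_o+t_{o'}\leq1$ for each conflict $\{o,o'\}$. So $t$ is the indicator function of a conflict-free choice. Its universal options satisfy $I_o\subset W_\tau$, so they are the prescribed ones. The sentence is therefore true.

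\medskip

(ii) Membership in coNP follows from Corollary~\ref{bowtie}. Consider an instance of 3SAT with $s$ clauses and conflicts $\kappa_1,\ldots,\kappa_h$. We build a graph with vertices $p_0,\ldots,p_{h+s}$, $q_0,\ldots,q_h$ and the following additions.
\begin{itemize}
\item For each option $o$ of the $j$th clause, add a vertex $z_o$ adjacent to $p_{h+j-1}$ and $p_{h+j}$.
\item For $\kappa_i=\{o,o'\}$, add paths $p_{i-1}\,y^1_{io}\,y^2_{io}\,y^3_{io}\,p_i$ and $q_{i-1}\,y^0_{io}\,q_i$. Join $z_o$ to $y^0_{io}$ and $y^2_{io}$, and join $y^0_{io}$ to $y^1_{io'}$ and $y^3_{io'}$. Do the same with $o$ and $o'$ interchanged.
\item Add a pendant vertex $q_{-1}$ at $q_0$ and a pendant vertex $p_\infty$ at $p_{h+s}$.
\end{itemize}
This graph is bipartite. One class consists of $p_0,\ldots,p_{h+s}$, $q_{-1}$, and the vertices $y^0$ and $y^2$. Form $\fg$ by adding an apex adjacent to $p_0$, $q_{-1}$, $q_h$ and $p_\infty$.

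Every odd cycle of $\fg$ passes through the apex and uses one of its neighbours from each class. So an induced bow tie amounts to two disjoint induced paths $U$ and $U'$ avoiding the apex, with no edge between them, which start at $p_0$ and $q_{-1}$ and end in $\{q_h,p_\infty\}$.

Given a conflict-free choice, pick in each $\kappa_i$ an option $o_i$ that is not chosen. Let $U$ run through the vertices $y^1_{io_i},y^2_{io_i},y^3_{io_i}$ and then through the chosen $z_o$. Let $U'$ run through the $y^0_{io_i}$. These paths have the required properties.

Conversely, let $U$ and $U'$ be given. We show by induction that they cross the first $h$ stages in the way just described. Suppose that they have reached $p_{i-1}$ and $q_{i-1}$. Neither can turn back into the preceding stage, since its unused vertices $y^3$ and $y^0$ are adjacent to $U'$ and $U$, respectively. So $U$ continues to some $y^1_{io}$. Writing $\kappa_i=\{o,o'\}$, the path $U'$ must continue to $y^0_{io}$, because $y^0_{io'}$ is adjacent to $y^1_{io}$. Now $y^0_{io'}$ and $z_o$ are adjacent to $U'$, so $U$ continues through $y^2_{io},y^3_{io},p_i$. Then $z_o$, $y^1_{io'}$ and $y^3_{io'}$ are adjacent to $U$, so $U'$ continues to $q_i$. Put $o_i=o$.

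Thus $U'$ ends at $q_h$ and $U$ ends at $p_\infty$. All unused vertices $y^0,y^1,y^3$ are adjacent to $U'$, so an unused $y^2$ has only one neighbour available to $U$. The rest of $U$ therefore consists of vertices $p_j$ and $z_o$, and it selects one option from each clause. It avoids every $z_{o_i}$, since these are adjacent to $U'$. The selection is therefore conflict-free. So the formula is satisfiable if and only if the edges of $\fg$ are not polarizable. \qed

By a {\it list of obstructions\/} in degree $d$ we mean a class of sets of monomials such that a set of degree $d$ is polarizable exactly when none of its restrictions belongs to the class. In degree $2$ and characteristic other than $2$, the obstructing bow ties form such a list, and it can be recognized in polynomial time.

\begin{Corollary}\label{nolist}
Let $d\geq3$. There is a list of obstructions in degree $d$ whose membership problem lies in {\rm NP} if and only if ${\rm NP}={\rm coNP}$.
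\end{Corollary}

\demo Such a list places polarizability in coNP. By Theorem~\ref{complexity}, ${\rm NP}\subset\Pi_2^p\subset{\rm coNP}$, and so ${\rm NP}={\rm coNP}$. Conversely, ${\rm NP}={\rm coNP}$ implies $\Pi_2^p={\rm coNP}$. The class of all non-polarizable sets of degree $d$ is then a list in NP. \qed

\begin{Remark}\rm
There is also an unconditional difference between the two cases. In characteristic zero, a non-polarizable set of degree $2$ whose proper restrictions are polarizable is a bow tie, so $P$ has height one. For $d\geq3$, apply the construction in Theorem~\ref{complexity}(i) to an unsatisfiable formula with $s$ clauses of three literals and no universal variables. Every dependence in a proper restriction has $\lambda=0$. We obtain a minimal non-polarizable set for which $P$ has height $2s+1$.
\end{Remark}

\section{Applications}

In this section $k$ has characteristic zero.

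\subsection{Sparsity and polymatroids}

If all members of $\ff$ have degree $d$, the weight of a nontrivial relation has degree at least $2d$. Hence, if $\ff$ is polarizable,
\begin{equation}\label{small}
L_w=0\qquad\mbox{whenever }\deg w<2d .
\end{equation}
The most common dependences live in degree $d+2$. This is less than $2d$ exactly when $d\geq3$, which accounts for the frequent failures noticed in \cite{BGS}.

\begin{Corollary}\label{sparse}
Fix $d\geq3$, and let $\ff$ consist of monomials of degree $d$.
\begin{enumerate}
\item[{\rm (i)}] If $\ff$ is polarizable, then $m=O(n^{d-1/2})$.
\item[{\rm (ii)}] If $\ff$ is polymatroidal, then it is polarizable if and only if it is algebraically independent.
\end{enumerate}
\end{Corollary}

\demo (i) For a monomial $g$ of degree $d-2$, consider the graph with edges $\{xy: gxy\in\ff\}$. A $4$-cycle in it would violate (\ref{small}). So it has $O(n^{3/2})$ edges by \cite{KST}. There are $O(n^{d-2})$ choices of $g$.

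(ii) An independent set has $\fz=0$. For the converse we use the symmetric exchange theorem \cite[Theorem 4.1]{HH}: if $a,b$ are exponent vectors of $\ff$ and $a_i>b_i$, then there is $j$ with $a_j<b_j$ such that $a-e_i+e_j$ and $b+e_i-e_j$ are also exponent vectors of $\ff$.

If some pair is at $\ell^1$-distance at least $4$, repeated exchanges produce a pair $a,b$ at distance exactly $4$. One more exchange gives a nontrivial relation among divisors of ${\rm lcm}(x^a,x^b)$. This monomial has degree $d+2$, contrary to (\ref{small}). So any two exponent vectors differ by some $e_i-e_j$. They are then the vertices of a regular simplex in a hyperplane missing the origin, and hence are linearly independent. \qed

\subsection{Polarizability versus normality}

A set of monomials is {\it cohesive\/} if it cannot be split into two nonempty parts involving disjoint sets of variables. For cohesive sets of degree $2$, polarizability implies that $A$ is normal and Cohen--Macaulay \cite[Theorem 5.10]{BGS}. In higher degree it places no restriction on toric singularities.

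\begin{Theorem}\label{universal}
Let $B$ be an affine semigroup ring and let $d\geq3$. There are a cohesive polarizable set $\ff$ of squarefree monomials of degree $d$, and a product $g$ of members of $\ff$, such that
$$k[\ff][g^{-1}]\simeq B[t_1^{\pm1},\ldots,t_q^{\pm1}]$$
for some $q$. In particular, in every degree $d\geq3$ there are cohesive polarizable sets whose algebras are neither normal nor Cohen--Macaulay.
\end{Theorem}

\demo Choose generators of the semigroup, with repetitions allowed, and let $\Lambda\subset\ZZ^p$ be their lattice of relations. We may assume that $\Lambda$ has a basis with entries in $\{0,\pm1\}$. Indeed, start from any basis and repeat each generator often enough. Spread each entry $a$ of a basis vector over $|a|$ copies of the generator, and adjoin the differences of consecutive copies to the basis.

Take disjoint $d$-sets $D_1,\ldots,D_p$. For each basis vector $\ell$, take a connector $(I_\ell,M_\ell^+,M_\ell^-)$ for
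$$X_\ell=\bigcup_{\ell_j=-1}D_j,\qquad Y_\ell=\bigcup_{\ell_j=1}D_j .$$
Let $\ff$ consist of the $D_j$ and the members of the connectors. If $\ff$ is not cohesive, join its components by edges that each contain $d-2$ new vertices. Such edges occur in no dependence.

The matchings $M_\ell^+\cup\{D_j:\ell_j=1\}$ and $M_\ell^-\cup\{D_j:\ell_j=-1\}$ both partition $W_\ell=X_\ell\cup Y_\ell\cup I_\ell$. Let $\rho_\ell$ be their difference. By Lemma~\ref{connector}, a dependence $c$ takes a constant value $s_\ell$ on $M_\ell^+$ and the value $-s_\ell$ on $M_\ell^-$. Then $c-\sum s_\ell\rho_\ell$ is supported on the disjoint sets $D_j$, so it vanishes. If $c\in L_W$ and $s_\ell\neq0$, then $W_\ell\subset W$, and hence $\rho_\ell\in N_W$. Thus $\ff$ is polarizable.

The same argument shows that the $\rho_\ell$ form a basis of the lattice $\widetilde\Lambda$ of integer dependences. Let $g$ be the product of the $q$ members of $\ff$ other than the $D_j$. The coordinates of $\rho_\ell$ on the $D_j$ are those of $\ell$. So $\widetilde\Lambda\subset\ZZ^p\oplus\ZZ^q$ is the graph of a homomorphism $\varphi:\Lambda\to\ZZ^q$. Since $\ZZ^p/\Lambda$ is torsion-free, $\varphi$ extends to $\ZZ^p$.

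The ring $k[\ff][g^{-1}]$ is the semigroup ring of the image of $\NN^p\oplus\ZZ^q$ modulo $\widetilde\Lambda$. The automorphism $(a,b)\mapsto(a,b-\varphi(a))$ preserves $\NN^p\oplus\ZZ^q$ and carries $\widetilde\Lambda$ to $\Lambda\oplus0$. This gives the isomorphism. For the last assertion, take $B=k[x^4,x^3y,xy^3,y^4]$. \qed

\begin{Example}\rm
A small non-normal example is given by the eight cubics
$$x_1x_2x_3,\qquad y_1y_2y_3,\qquad x_i^2z_i,\qquad y_i^2z_i\qquad(i=1,2,3).$$
Up to scalars there is one dependence. It comes from the relation
$$(x_1x_2x_3)^2\prod_i y_i^2z_i=(y_1y_2y_3)^2\prod_ix_i^2z_i ,$$
whose weight is the least common multiple of the eight cubics. So the set is polarizable. Its algebra is the hypersurface $T_1^2T_6T_7T_8=T_2^2T_3T_4T_5$, which is singular along the divisor $T_1=T_2=0$.
\end{Example}

\subsection{Polarizability versus linear presentation}

Suppose that $P$ is generated by quadrics and is linearly presented. In \cite[Question 5.22]{BGS} it is asked whether $\ff$ must then be polarizable, and whether the ideal $(\ff)$ must be linearly presented. For monomials of degree $2$, the first answer is yes.

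\begin{Proposition}\label{linear}
Let $\ff$ consist of monomials of degree $2$. If $P$ is generated by quadrics and its first syzygies are generated by linear ones, then $\ff$ is polarizable.
\end{Proposition}

\demo Otherwise there is an induced obstructing bow tie, with vertex set $W$, say. The graded Betti numbers of the algebra generated by the members of $\ff$ supported in $W$ are at most those of $A$, since the two Koszul complexes agree in multidegrees supported in $W$ (see \cite{OHH}). We may therefore assume that $\fg$ is the bow tie with possibly some extra loops.

Let $x$ be a vertex of the path that is not the base of a loop of the bow tie. The two branches $H_1,H_2$ at $x$ are connected and odd; a loop at $x$ is included in neither. A quadratic binomial of $P$ comes from a $4$-cycle, from a triangle with a loop, or from an edge with a loop at each end. It therefore involves only the edges of one $H_i$ and possibly $x^2$.

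If $x^2\notin\ff$, it follows that $A\simeq k[H_1]\otimes_kk[H_2]$. By (\ref{rank}) this ring has dimension $|W|+1$, which is impossible.

If $x^2\in\ff$, put $A_i=k[H_i,x^2]$. Then $A\simeq A_1\otimes_{k[x^2]}A_2$. By (\ref{rank}), the presentation ideal of each $A_i$ is nonzero. Each $A_i$ is torsion-free, hence flat, over $k[x^2]$. So the tensor product over $k[x^2]$ of the minimal free resolutions $F^{(i)}$ of the $A_i$ is the minimal free resolution of $A$ over $S$. Its summand $F^{(1)}_1\otimes F^{(2)}_1$ is a nonzero module of minimal syzygies of $P$ of degree at least $4$. This contradicts the hypothesis. \qed

The second answer is no. Attach a pendant path of length two to a vertex of degree three of $K_{2,3}$. Then $P$ is the ideal of $2$-minors of a generic $2\times3$ matrix, so it is linearly presented. But the edge graph has diameter $3$, so $(\ff)$ is not linearly presented, by \cite[Lemma 5.16]{BGS}. Proposition~\ref{linear} does not extend to degree $3$, as the twisted cubic shows \cite[Example 3.3]{BGS2}.

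\medskip

We have not determined how large a polarizable set can be. For each $d\geq2$ the monomials $x_i^{d-1}y_j$ are polarizable, since the dependences in each restriction are spanned by $4$-cycles whose weight is their least common multiple. This gives polarizable sets with $\lfloor n^2/4\rfloor$ members, far fewer than Corollary~\ref{sparse} allows.

\begin{Question}\rm
For fixed $d\geq3$, does every polarizable set of monomials of degree $d$ in $n$ variables have $O(n^2)$ members?
\end{Question}

\end{document}
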